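\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sc}{\operatorname{Sc}}

\title{On the matrix zeros of a single noncommutative polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic zero. We determine which sets of scalars occur as the scalar values of a free polynomial with rational coefficients on matrices over $\Bbbk$ of unrestricted size. They are the cofinite and the recursively enumerable sets, defined over $\Q$, that contain a rational number. In particular, no algorithm decides whether one polynomial in two noncommuting variables has a matrix zero. The main step shows that any finite system of matrix equations can be replaced by a single equation.
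\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Fix an algebraically closed field $\Bbbk$ of characteristic zero. A \emph{matrix zero} of a free polynomial $f\in\Bbbk\langle x_1,\ldots,x_d\rangle$ is a tuple $X\in M_n(\Bbbk)^d$, of any size $n\geq1$, with $f(X)=0$. For one commutative polynomial, the weak Nullstellensatz settles the existence of zeros: the only polynomials without a zero are the nonzero constants. The dimension-free analogues of Hilbert's theorem are surveyed by Vol\v{c}i\v{c}~\cite{Vol}. When vanishing means having a common kernel vector, a singular value, or trace zero, there are complete algebraic certificates. For true zeros, the survey gives such certificates only for special families, and it names a basic obstacle: a nonconstant polynomial may have no matrix zero at all \cite[Section~2]{Vol}.

The usual example is $1-[x,y]$, whose values on $M_n(\Bbbk)$ all have trace $n$. It is natural to ask whether every example is explained by a trace identity, or at least whether the polynomials without zeros can be recognized. To treat all the translates $f-\lambda$ together, define the set of \emph{scalar values}
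\[
 \Sc(f)=\{\lambda\in\Bbbk:\ f(X)=\lambda I_n\text{ for some }n\geq1
 \text{ and }X\in M_n(\Bbbk)^d\}.
\]
For instance, $\Sc([x,y])=\{0\}$, while $\Sc([x,y]^2)=\Bbbk$ by evaluation on $2\times2$ matrices. If the abelianization of $f$ is nonconstant, then size one already gives $\Sc(f)=\Bbbk$.

Earlier results show that free polynomials have many values. Makar-Limanov \cite{ML} solved nonconstant equations in a skew field, and he conjectured an approximate version for matrices. Write $r_f(n)$ for the least rank of a value of $f$ on $M_n(\Bbbk)^d$. Yan, Shen and Yang~\cite{YSY} proved his conjecture:
\begin{equation}\label{eq:ML}
 \inf_{n\geq1}\frac{r_f(n)}n=0\qquad\text{for every nonconstant }f.
\end{equation}
Thus every scalar is approximately a value of $f$ in normalized rank. Bre\v{s}ar and Vol\v{c}i\v{c}~\cite{BV} showed that a nonconstant $f$ has values with $n$ distinct eigenvalues for all large $n$. The image of a multilinear polynomial on large complex matrices is a vector space~\cite{LK}. For \emph{systems} of equations, on the other hand, the existence of a matrix solution is known to be undecidable; this follows from the theorem of Bridson and Wilton~\cite{BW} on finite quotients of finitely presented groups. That result does not reach a single equation, since over $\Bbbk$ one cannot combine equations by a sum of squares. In this paper we answer the exact question for a single polynomial.

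For $P\in\Z[T]$, let $V(P)$ be the set of roots of $P$ in $\Bbbk$. A sequence $(P_i)_{i\geq1}$ in $\Z[T]$ is \emph{computable} if some algorithm produces $P_i$ from $i$.

\begin{theorem}\label{thm:main}
For a subset $S\subseteq\Bbbk$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S=\Sc(f)$ for a free polynomial $f$ with rational coefficients.
\item[(b)] $S=\Sc(f)$ for a nonconstant $f\in\Q\langle x,y\rangle$.
\item[(c)] $S$ contains a rational number, and either $S=\Bbbk\setminus V(P)$ for a nonzero $P\in\Z[T]$, or $S=\bigcup_{i\geq1}V(P_i)$ for a computable sequence of nonzero $P_i\in\Z[T]$.
\end{enumerate}
\end{theorem}

This is an analogue, for complex matrices, of the Davis--Putnam--Robinson--Matiyasevich theorem. There is a polynomial in $\Q\langle x,y\rangle$ whose scalar values on complex matrices are exactly the prime numbers. There is another whose scalar values are exactly the algebraic numbers. Two variables are necessary, because $\Sc(f)=\Bbbk$ for every nonconstant $f$ in one variable.

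\begin{corollary}\label{cor:undecidable}
There is a nonconstant $f\in\Q\langle x,y\rangle$ with the following properties.
\begin{enumerate}
\item[(i)] No algorithm decides, given an integer $\lambda$, whether $f-\lambda$ has a matrix zero.
\item[(ii)] When a zero exists, its least size is not bounded by any computable function of $\lambda$.
\item[(iii)] The integers $\lambda$ for which $f-\lambda$ has no matrix zero are not recursively enumerable.
\end{enumerate}
\end{corollary}

Part (iii) rules out a weak Nullstellensatz for true zeros, even for one equation: no class of mechanically checkable certificates accounts for all polynomials without zeros. It also limits how far \eqref{eq:ML} can be refined. The normalized infimum is always zero, but the unnormalized infimum $\inf_n r_f(n)\in\{0,1\}$ cannot be computed from $f$.

These statements rest on the following reduction, which is valid for arbitrary coefficients in $\Bbbk$.

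\begin{theorem}\label{thm:one}
Let $r_1,\ldots,r_\ell\in\Bbbk\langle w_1,\ldots,w_d\rangle$, and put $s=(d+2)(\ell+3)$. One can construct a nonconstant $f\in\Bbbk\langle x,y\rangle$ and a tuple $\omega\in\Q\langle x,y\rangle^d$ with the following properties.
\begin{enumerate}
\item[(i)] If $X,Y\in M_n(\Bbbk)$ and $f(X,Y)=0$, then $r_j(\omega(X,Y))=0$ for all $j$.
\item[(ii)] If $\B$ is a unital $\Bbbk$-algebra and $W\in\B^d$ satisfies $r_j(W)=0$ for all $j$, then there are $X,Y\in M_s(\B)$ with $f(X,Y)=0$ and $\omega_i(X,Y)=I_s\otimes W_i$ for all $i$.
\end{enumerate}
If the $r_j$ have rational coefficients, so does $f$.
\end{theorem}

Up to repetition of a tuple along the diagonal, every matrix zero set is therefore a polynomial image of the zero set of one polynomial in two variables. In particular, $q$ vanishes at all common matrix zeros of the $r_j$ if and only if $q(\omega)$ vanishes at all matrix zeros of $f$. So the Nullstellensatz problem for principal ideals contains the problem for all finitely generated ideals. By \eqref{eq:ML}, there is no such reduction for approximate zeros in normalized rank: the system $w=0$, $w=1$ has none, whereas every nonconstant polynomial has them.

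Theorem~\ref{thm:one} also produces an obstruction that no trace identity detects. Apply it to the system
\[
 uv=2vu,\qquad uu'=1,\qquad vv'=1.
\]
A solution of size $n$ would give $2^n=1$ on taking determinants, so the resulting $f$ has no matrix zero. The system does have a solution in the quantum torus $\B$ with basis $u^iv^j$ $(i,j\in\Z)$, and the coefficient of $1$ is a trace on $\B$. Hence $f$ has a zero in $M_s(\B)$, an algebra with a trace that is nonzero at $1$. It follows that $1$ is not congruent to a sum of commutators modulo the ideal $(f)$.

Two related questions are not settled here. Our proof needs characteristic zero, and we do not determine the sets $\Sc(f)$ in positive characteristic. We also do not decide whether $r_f(n)\leq1$ for every nonconstant $f$ and all large $n$. Vol\v{c}i\v{c} \cite[Section~6]{Vol} asked for this bound whenever $f$ is nonconstant on $M_n(\Bbbk)^d$, and \cite{YSY} gives a counterexample to that form with $n=3$.

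The proof is organized as follows. Section~\ref{sec:two} shows that the number of variables is immaterial, by the known device of generating a matrix ring with two elements (compare~\cite{OVW}). Section~\ref{sec:split} shows that the one equation $p(Z)+\ad_Z^3(G)=0$ is equivalent to the two equations $p(Z)=0$ and $[Z,G]=0$. This refines the trace argument behind Jacobson's lemma~\cite{Jac}. In Section~\ref{sec:merge}, we place the members of a system in different off-diagonal blocks of $G$, and we use the trace of a commutator to force these blocks to be present. Section~\ref{sec:value} converts a parameter in the coefficients into the value of a polynomial. Section~\ref{sec:re} builds systems that are solvable for a prescribed recursively enumerable set of parameters. It uses the Casimir element of $\mathfrak{sl}_2$ to force integrality; links between $\mathfrak{sl}_2$-modules and Diophantine problems appear earlier in~\cite{LM}. Section~\ref{sec:final} assembles the proofs.

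We write $[a,b]=ab-ba$ and $\ad_a(b)=[a,b]$. The $E_{ij}$ are matrix units, and $I_s\otimes W$ is the block diagonal matrix with $s$ copies of $W$.

\section{Passage to two generators}\label{sec:two}

\begin{lemma}\label{lem:two}
For every $d\geq1$ there is a tuple $\phi\in\Q\langle x,y\rangle^d$ with the following property. For every unital $\Bbbk$-algebra $\B$ and every $W\in\B^d$, there are $X,Y\in M_d(\B)$ with
\[
 \phi_i(X,Y)=I_d\otimes W_i\qquad(1\leq i\leq d).
\]
For every $f\in\Bbbk\langle w_1,\ldots,w_d\rangle$ one has $\Sc(f(\phi))=\Sc(f)$. If $f$ is nonconstant, so is $f(\phi)$.
\end{lemma}
\begin{proof}
For $1\leq j\leq d$ put $\epsilon_j=\prod_{i\ne j}(x-i)/(j-i)$, the product being over $1\leq i\leq d$. Define
\[
 \eta_{ij}=
 \begin{cases}
  \epsilon_i\,y\,\epsilon_{i+1}\,y\cdots y\,\epsilon_j,&i<j,\\
  \epsilon_i,&i=j,\\
  \epsilon_i\,y\,\epsilon_{i-1}\,y\cdots y\,\epsilon_j,&i>j,
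 \end{cases}
 \qquad
 \phi_i=\sum_{j=1}^d\eta_{ji}\,y\,\eta_{ij}.
\]
Given $W$, take
\[
 X=\sum_{j=1}^djE_{jj},\qquad
 Y=\sum_{j=1}^{d-1}(E_{j,j+1}+E_{j+1,j})+\sum_{i=1}^dW_iE_{ii}.
\]
Then $\epsilon_j$ takes the value $E_{jj}$, and so $\eta_{ij}$ takes the value $E_{ij}$. Since $E_{ji}YE_{ij}=W_iE_{jj}$, we get $\phi_i(X,Y)=I_d\otimes W_i$.

Every value of $f(\phi)$ is a value of $f$. Conversely, the pair just constructed gives $f(\phi(X,Y))=I_d\otimes f(W)$. Taking $\B=M_n(\Bbbk)$ proves the equality of the sets of scalar values. Taking $\B=\Bbbk\langle w\rangle$ and $W=w$ proves the last assertion.
\end{proof}

\section{A commutator equation that splits}\label{sec:split}

\begin{lemma}\label{lem:split}
Let $p\in\Bbbk[T]$ be nonconstant with simple roots, and let $Z,G\in M_n(\Bbbk)$. Then
\begin{equation}\label{eq:split}
 p(Z)+\ad_Z^3(G)=0
\end{equation}
if and only if $p(Z)=0$ and $[Z,G]=0$.
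\end{lemma}
\begin{proof}
The two equations clearly imply \eqref{eq:split}. For the converse, conjugate so that $Z$ is in Jordan form. Consider one Jordan block $cI_q+N$, where $N=\sum_{j=1}^{q-1}E_{j,j+1}$, and let $G_0$ be the corresponding diagonal block of $G$. Since $Z$ is block diagonal, this block of \eqref{eq:split} reads
\begin{equation}\label{eq:block}
 p(c)I_q+p'(c)N+\sum_{i\geq2}\frac{p^{(i)}(c)}{i!}N^i+\ad_N^3(G_0)=0.
\end{equation}
Taking the trace gives $q\,p(c)=0$. Thus $c$ is a root of $p$, and $p'(c)\ne0$.

Suppose $q\geq2$, and put $F=\sum_{j=1}^{q-1}j(q-j)E_{j+1,j}$. One computes
\[
 \ad_N(F)=\sum_{j=1}^q(q+1-2j)E_{jj},\qquad
 \ad_N^2(F)=-2N,\qquad \ad_N^3(F)=0.
\]
Therefore
\[
 \tr\bigl(F\ad_N^3(G_0)\bigr)=-\tr\bigl(\ad_N^3(F)\,G_0\bigr)=0.
\]
Also $\tr(FN^i)=0$ for $i\ne1$, because $FN^i$ then has zero diagonal. Multiplying \eqref{eq:block} by $F$ and taking the trace leaves
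\[
 p'(c)\sum_{j=1}^{q-1}j(q-j)=0.
\]
The sum is a positive integer, so this is impossible in characteristic zero.

Hence every Jordan block has size one and its entry is a root of $p$. So $Z$ is diagonalizable and $p(Z)=0$. Now \eqref{eq:split} gives $\ad_Z^3(G)=0$. The operator $\ad_Z$ is diagonalizable, so $\ad_Z(G)=0$.
\end{proof}

The exponent three cannot be replaced by two: $Z=E_{12}$ and $G=\tfrac12E_{21}$ satisfy $Z+\ad_Z^2(G)=0$.

\section{Merging a system into one equation}\label{sec:merge}
From now on, coefficients may depend on a central parameter $t$. For $q\in\Bbbk[t]\langle w\rangle$ and $\lambda\in\Bbbk$, write $q^\lambda\in\Bbbk\langle w\rangle$ for the specialization $t=\lambda$.

\begin{proposition}\label{prop:merge}
Let $r_1,\ldots,r_\ell\in\Bbbk[t]\langle w_1,\ldots,w_d\rangle$. There are $h\in\Bbbk[t]\langle a,b,w\rangle$ and $\omega\in\Q\langle a,b,w\rangle^d$ such that, for every $\lambda\in\Bbbk$, the polynomial $h^\lambda$ is nonconstant and the following hold.
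\begin{enumerate}
\item[(i)] At every matrix zero of $h^\lambda$, the value of $\omega$ is a common zero of the $r_j^\lambda$.
\item[(ii)] If $W\in\B^d$ is a common zero of the $r_j^\lambda$ in a unital $\Bbbk$-algebra $\B$, then $h^\lambda$ has a zero in $M_{\ell+3}(\B)$ at which $\omega_i=I_{\ell+3}\otimes W_i$ for all $i$.
\end{enumerate}
If the $r_j$ have coefficients in $\Q[t]$, so does $h$.
\end{proposition}
\begin{proof}
Put $m=\ell+2$ and choose the distinct nonzero integers
\[
 c_0=1+2+\cdots+m,\qquad c_j=-j\quad(1\leq j\leq m).
\]
Their sum is zero, and the partial sums $\gamma_j=c_0+\cdots+c_j$ are positive for $0\leq j<m$. Define
\[
 p(T)=\prod_{j=0}^m(T-c_j),\qquad z=[a,b],\qquad
 e_j=\prod_{i\ne j}\frac{z-c_i}{c_j-c_i}\quad(0\leq j\leq m).
\]
For $0\leq j<m$, put
\[
 a_j=e_j\,a\,e_{j+1},\qquad b_j=\gamma_j^{-1}e_{j+1}\,b\,e_j.
\]
Next set
\begin{align*}
 u_0&=a_0,& u_1&=e_1,& u_j&=b_{j-1}\cdots b_1&&(2\leq j\leq m),\\
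 v_0&=b_0,&&& v_j&=(a_1\cdots a_{m-1})(b_{m-1}\cdots b_j)&&(1\leq j\leq m),
\end{align*}
where the last bracket is the empty product for $j=m$. Finally, let
\begin{equation}\label{eq:g}
\begin{split}
 g={}&\sum_{j=2}^me_0ae_j+\sum_{j=1}^me_jae_0+u_0(e_1-v_1)+u_2(v_0u_0-e_1)\\
 &+\sum_{j=1}^{\ell}u_{j+2}\,r_j(e_1w_1e_1,\ldots,e_1w_de_1)\,e_1,
\end{split}
\end{equation}
and
\[
 h=p(z)+\ad_z^3(g),\qquad \omega_i=\sum_{j=0}^mu_jw_iv_j.
\]
The assertion about coefficients is clear. Fix $\lambda$ and drop it from the notation.

We first prove (ii). Let $W\in\B^d$ be any tuple, index the rows of $M_{m+1}(\B)$ by $0,\ldots,m$, and substitute
\[
 a=\sum_{j=0}^{m-1}E_{j,j+1},\qquad
 b=\sum_{j=0}^{m-1}\gamma_jE_{j+1,j},\qquad
 w_i=I_{m+1}\otimes W_i.
\]
Then $z=\sum_jc_jE_{jj}$, so $p(z)=0$ and $e_j=E_{jj}$. It follows that $a_j=E_{j,j+1}$ and $b_j=E_{j+1,j}$, and then that $u_j=E_{j1}$ and $v_j=E_{1j}$ for $0\leq j\leq m$. The first line of \eqref{eq:g} vanishes, and we obtain
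\begin{equation}\label{eq:model}
 h=\sum_{j=1}^\ell(c_{j+2}-c_1)^3\,r_j(W)E_{j+2,1},\qquad
 \omega_i=I_{m+1}\otimes W_i.
\end{equation}
This proves (ii). The value of $h$ in \eqref{eq:model} has zero diagonal, whereas its constant term is $p(0)\ne0$. Hence $h$ is nonconstant.

To prove (i), take a zero of $h$ in $M_n(\Bbbk)$, and use the same letters for polynomials and for their values. Lemma~\ref{lem:split} gives $p(z)=0$ and $[z,g]=0$. Thus
\[
 \Bbbk^n=V_0\oplus\cdots\oplus V_m,\qquad V_j=\ker(z-c_j),
\]
and $e_j$ is the projection onto $V_j$. At this stage some $V_j$ might be zero. By construction,
\[
 u_j=e_ju_je_1,\qquad v_j=e_1v_je_j\qquad(0\leq j\leq m),
\]
and $v_ju_j=v_1$ for $1\leq j\leq m$.

Since $g$ commutes with $z$, its blocks $e_ige_j$ with $i\ne j$ vanish. The summands of \eqref{eq:g} lie, in the order written, in the blocks
\[
 (0,j)_{2\leq j\leq m},\quad (j,0)_{1\leq j\leq m},\quad (0,1),\quad(2,1),\quad(j+2,1)_{1\leq j\leq\ell}.
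\]
These blocks are off-diagonal and pairwise distinct. Therefore each summand is zero:
\begin{align}
 e_0ae_j&=0\quad(2\leq j\leq m),\qquad e_jae_0=0\quad(1\leq j\leq m),\label{eq:kill}\\
 u_0&=u_0v_ju_j\quad(1\leq j\leq m),\label{eq:factor}\\
 u_2v_0u_0&=u_2,\label{eq:idem}\\
 u_{j+2}\,r_j(e_1we_1)\,e_1&=0\quad(1\leq j\leq\ell).\label{eq:relations}
\end{align}
In \eqref{eq:factor} we have used $v_ju_j=v_1$.

Put $n_j=\dim V_j$. Inserting $\sum_je_j=I_n$ in $z=ab-ba$ gives
\[
 c_0n_0=\tr(e_0z)=\sum_{j=0}^m\bigl(\tr(e_0ae_jbe_0)-\tr(e_0be_jae_0)\bigr).
\]
The two terms with $j=0$ cancel. By \eqref{eq:kill}, the only other term that can be nonzero is $\tr(e_0ae_1be_0)=c_0\tr(u_0v_0)$. Hence
\[
 \tr(u_0v_0)=n_0.
\]
Multiply \eqref{eq:idem} on the left by $u_0v_2$ and apply \eqref{eq:factor}. This gives $u_0v_0u_0=u_0$, so $u_0v_0$ is an idempotent with image in $V_0$. In characteristic zero its rank equals its trace $n_0$. As it also kills the other $V_j$, we conclude that
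\begin{equation}\label{eq:inverse}
 u_0v_0=e_0,\qquad \rank u_0=n_0.
\end{equation}

By \eqref{eq:factor}, the map $u_0$ factors through $V_j$ for every $j\geq1$. Hence $n_j\geq n_0$. On the other hand, $z$ is a commutator, so
\[
 0=\tr z=c_0n_0-\sum_{j=1}^mjn_j=-\sum_{j=1}^mj(n_j-n_0).
\]
Thus all the $n_j$ are equal. By \eqref{eq:inverse}, the map $u_0\colon V_1\to V_0$ is bijective with inverse $v_0$. Cancelling $u_0$ in \eqref{eq:factor} gives $v_ju_j=e_1$ for $j\geq1$. So for every $j$, the map $u_j\colon V_1\to V_j$ is bijective with inverse $v_j$.

Let $W_i'$ be the restriction of $e_1w_ie_1$ to $V_1$. Since $u_{j+2}$ is injective on $V_1$, equation \eqref{eq:relations} says that $r_j(W')=0$. The matrix $\omega_i$ preserves each $V_j$ and acts on it as $u_jW_i'u_j^{-1}$. Hence $\omega$ is a direct sum of $m+1$ tuples similar to $W'$, and $r_j(\omega)=0$ for all $j$.
\end{proof}

\section{Turning the parameter into a value}\label{sec:value}
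In Proposition~\ref{prop:merge}, the parameter occurs in the coefficients of $h$. For Theorem~\ref{thm:main} it must occur only as the right-hand side of the equation.

\begin{proposition}\label{prop:value}
For every $h\in\Bbbk[t]\langle w_1,\ldots,w_d\rangle$ there is a nonconstant $f\in\Bbbk\langle a,b,w_1,\ldots,w_d\rangle$ such that
\[
 \Sc(f)=\{0\}\cup\{\lambda\in\Bbbk:\ h^\lambda\text{ has a matrix zero}\}.
\]
If $h$ has coefficients in $\Q[t]$, then $f$ has rational coefficients.
\end{proposition}
\begin{proof}
Write $h=\sum_it^ih_i$ with $h_i\in\Bbbk\langle w\rangle$. With new variables $a,b$, define
\[
 z=[a,b],\qquad \alpha=[z,a],\qquad \widetilde w_j=\alpha\,[z,w_j],
\]
and
\[
 g=\sum_iz^{2i}h_i(\widetilde w)\,\alpha,\qquad f=z^2+\ad_z^3(g).
\]
The constant term of $f$ is zero, so $0\in\Sc(f)$. Let $\lambda\ne0$.

Suppose that $f=\lambda I_n$ at some matrix tuple. The polynomial $T^2-\lambda$ has simple roots, so Lemma~\ref{lem:split} gives $z^2=\lambda I_n$ and $[z,g]=0$. For every matrix $M$,
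\[
 z[z,M]=\lambda M-zMz=-[z,M]z.
\]
Thus $\alpha$ anticommutes with $z$, and each $\widetilde w_j$ commutes with $z$. It follows that $g=h^\lambda(\widetilde w)\alpha$ anticommutes with $z$. Hence $0=[z,g]=2zg$. Since $z$ is invertible,
\begin{equation}\label{eq:onimage}
 h^\lambda(\widetilde w)\,\alpha=0.
\end{equation}
Moreover,
\[
 \tr(\alpha b)=\tr(z[a,b])=\tr(z^2)=n\lambda\ne0,
\]
so the image $U$ of $\alpha$ is nonzero. Each $\widetilde w_j$ has $\alpha$ as a left factor and therefore preserves $U$. By \eqref{eq:onimage}, the restriction of $\widetilde w$ to $U$ is a matrix zero of $h^\lambda$.

For the converse, put
\[
 A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Z=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad B=\tfrac12AZ.
\]
Then $A^2=I_2$, $Z^2=\lambda I_2$ and $AZ=-ZA$. Consequently $[A,B]=Z$ and $[Z,A]^2=-4\lambda I_2$. Given $W\in M_n(\Bbbk)^d$, substitute
\[
 a=A\otimes I_n,\qquad b=B\otimes I_n,\qquad w_j=-\frac1{4\lambda}A\otimes W_j.
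\]
This gives $z^2=\lambda I_{2n}$ and $\widetilde w_j=I_2\otimes W_j$. If $h^\lambda(W)=0$, then $g=0$ and $f=\lambda I_{2n}$. For arbitrary $W$, the value of $f$ has trace $2n\lambda\ne0$. As the constant term of $f$ is zero, $f$ is nonconstant.
\end{proof}

\section{Systems with a prescribed set of parameters}\label{sec:re}
We use two standard results. The first is the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}: if $\mathcal E\subseteq\Z^q$ is recursively enumerable, then there are $N\geq1$ and $Q\in\Z[T_1,\ldots,T_{q+N}]$ such that
\[
 e\in\mathcal E\iff Q(e,\xi)=0\text{ for some }\xi\in\Z^N.
\]
The second concerns the relations
\begin{equation}\label{eq:sl2}
 [H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H.
\end{equation}
They have exactly one irreducible representation over $\Bbbk$ in each dimension $q\geq1$, and the Casimir element $C=(H+1)^2+4FE$ acts on it as the scalar $q^2$; see \cite[Section~7]{Hum}.

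\begin{lemma}\label{lem:integer}
Consider the system in the variables $\xi,E,F,H$ that consists of \eqref{eq:sl2} and
\begin{equation}\label{eq:integer}
 \xi\bigl(\xi^2-(H+1)^2-4FE\bigr)=0.
\end{equation}
In every matrix solution, the eigenvalues of $\xi$ are integers. Conversely, let $D$ be a diagonal integer matrix, and let $L\geq1$ be divisible by every nonzero entry of $D$. Then there is a solution with $\xi=D\otimes I_L$.
\end{lemma}
\begin{proof}
A composition series for \eqref{eq:sl2} shows that every eigenvalue of $C$ is the square of a positive integer. Let $\mu\ne0$ be an eigenvalue of $\xi$, and let $v$ be a nonzero row vector with $v\xi=\mu v$. Multiplying \eqref{eq:integer} by $v$ on the left gives $vC=\mu^2v$. Hence $\mu\in\Z$.

For the converse, treat the diagonal entries of $D$ separately. On the block $\mu I_L$ with $\mu\ne0$, let $E,F,H$ act by $L/|\mu|$ copies of the irreducible representation of dimension $|\mu|$. On a zero block, let them act as zero.
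\end{proof}

\begin{proposition}\label{prop:re}
Let $(P_i)_{i\geq1}$ be a computable sequence of nonzero polynomials in $\Z[T]$. There is a finite system of free polynomials with coefficients in $\Z[t]$ whose specialization at $\lambda\in\Bbbk$ has a common matrix zero if and only if $\lambda\in\bigcup_iV(P_i)$.
\end{proposition}
\begin{proof}
Write $P_i=\sum_{j=0}^{d_i}c_{ij}T^{d_i-j}$ with $d_i=\deg P_i$. If
\begin{equation}\label{eq:horner}
 \beta_0=0,\qquad \beta_{j+1}=\lambda\beta_j+c_{ij}\quad(0\leq j\leq d_i),
\end{equation}
then $\beta_{d_i+1}=P_i(\lambda)$. We let this recurrence run around a cycle.

For $i\geq1$ and $0\leq j\leq d_i$, define the quadruple
\[
 e_{ij}=\bigl(2^i3^j,\ 2^i3^{j'},\ c_{ij},\ \delta_{j0}\bigr),
 \qquad
 j'=\begin{cases}j+1,&j<d_i,\\0,&j=d_i,\end{cases}
\]
where $\delta_{j0}$ is the Kronecker symbol. Regard $e_{ij}$ as a labelled edge from its first coordinate to its second. The resulting graph is a disjoint union of cycles, one for each $i$. The set $\mathcal E=\{e_{ij}\}\subset\Z^4$ is recursively enumerable. Choose $N$ and $Q$ for it as above.

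Our system has \emph{integer variables} $\nu,\nu',\kappa,\varepsilon,\xi_1,\ldots,\xi_N$ and further variables $\beta,\beta',\sigma,\tau$. Each integer variable also has three auxiliary variables of its own. The equations are as follows.
\begin{enumerate}
\item The integer variables and $\beta,\beta'$ commute pairwise.
\item Each integer variable and its three auxiliary variables satisfy the system of Lemma~\ref{lem:integer}.
\item $Q(\nu,\nu',\kappa,\varepsilon,\xi_1,\ldots,\xi_N)=0$, $\ \beta'=t\beta+\kappa$, and $\varepsilon\beta=0$. The letters in each monomial of $Q$ are written in any fixed order.
\item $\sigma\tau=1$, $\ \sigma\nu=\nu'\sigma$, and $\sigma\beta=\beta'\sigma$.
\end{enumerate}

Suppose there is a solution of size $n$ at $t=\lambda$. By (1), the integer variables and $\beta,\beta'$ can be made simultaneously upper triangular. Write $\nu(k),\beta(k),\ldots$ for their $k$th diagonal entries. These scalars satisfy the equations in (3). By Lemma~\ref{lem:integer}, the entries of the integer variables lie in $\Z$. Hence
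\[
 \bigl(\nu(k),\nu'(k),\kappa(k),\varepsilon(k)\bigr)\in\mathcal E\qquad(1\leq k\leq n).
\]
By (4), the pairs $(\nu,\beta)$ and $(\nu',\beta')$ are similar. For commuting indeterminates $T_1,T_2$, the matrices $T_1-\nu-T_2\beta$ and $T_1-\nu'-T_2\beta'$ therefore have the same determinant:
\[
 \prod_{k=1}^n\bigl(T_1-\nu(k)-T_2\beta(k)\bigr)
 =\prod_{k=1}^n\bigl(T_1-\nu'(k)-T_2\beta'(k)\bigr).
\]
By unique factorization, every pair $(\nu'(k),\beta'(k))$ equals some pair $(\nu(l),\beta(l))$. We can thus choose an infinite sequence of indices $k_0,k_1,\ldots$ with
\[
 \nu(k_{j+1})=\nu'(k_j),\qquad \beta(k_{j+1})=\beta'(k_j)=\lambda\beta(k_j)+\kappa(k_j).
\]
The vertices $\nu(k_j)$ travel around one cycle, say the $i$th. After discarding initial terms, we may assume $\nu(k_0)=2^i$. Then $\nu(k_{d_i+1})=2^i$ as well. At this vertex $\varepsilon=1$, so $\beta(k_0)=\beta(k_{d_i+1})=0$. Also $\kappa(k_j)=c_{ij}$ for $0\leq j\leq d_i$. The numbers $\beta(k_j)$ therefore satisfy \eqref{eq:horner}, and $P_i(\lambda)=\beta(k_{d_i+1})=0$.

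Conversely, suppose $P_i(\lambda)=0$. Define $\beta_j$ by \eqref{eq:horner}, so that $\beta_{d_i+1}=\beta_0=0$. For each $j$ choose $\xi^{(j)}\in\Z^N$ with $Q(e_{ij},\xi^{(j)})=0$. Form diagonal matrices of size $d_i+1$ by placing in position $j$, for $0\leq j\leq d_i$, the entries
\[
 (\nu,\nu',\kappa,\varepsilon)=e_{ij},\qquad \xi=\xi^{(j)},\qquad
 (\beta,\beta')=(\beta_j,\beta_{j+1}).
\]
Let $\sigma$ send the basis vector with index $j'$ to the one with index $j$, and put $\tau=\sigma^{-1}$. Then (1), (3) and (4) hold. Now tensor all these matrices with $I_L$, where $L\geq1$ is divisible by every nonzero entry of every integer variable. Lemma~\ref{lem:integer} supplies the auxiliary matrices required by (2).
\end{proof}

\section{Elimination and completion of the proofs}\label{sec:final}
In a fixed size, the scalar values can be computed by elimination.

\begin{lemma}\label{lem:elimination}
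Given $f\in\Q\langle x_1,\ldots,x_d\rangle$ and $n\geq1$, one can compute a nonzero $P\in\Z[T]$ such that the set
\[
 S_n=\{\lambda\in\Bbbk:\ \lambda I_n\in f(M_n(\Bbbk)^d)\}
\]
is either $V(P)$ or $\Bbbk\setminus V(P)$, and one can decide which case holds.
\end{lemma}
\begin{proof}
Membership in $S_n$ asks for a solution of $n^2$ polynomial equations over $\Q$ in $\lambda$ and $dn^2$ unknown entries. The theory of algebraically closed fields of characteristic zero has effective quantifier elimination \cite[Section~3.2]{Mar}. We can therefore compute an equivalent Boolean combination of conditions $R(\lambda)=0$, with nonzero $R\in\Z[T]$. Factor these polynomials over $\Q$. The truth value of the combination is constant on the roots of each irreducible factor, and it is constant on the set of all remaining $\lambda$. Each of these finitely many truth values can be computed. Let $P$ be the product of the factors whose truth value differs from that on the remaining set.
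\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Proposition~\ref{prop:merge} to $r_1,\ldots,r_\ell$, regarded as independent of $t$. We obtain a nonconstant $h$ and a tuple $\omega'$, both in $d+2$ variables and independent of $t$. Let $\phi$ be the tuple of Lemma~\ref{lem:two} for $d+2$ variables, and put
\[
 f=h(\phi),\qquad \omega=\omega'(\phi).
\]
Then $f$ is nonconstant, and its coefficients are rational if those of the $r_j$ are. If $f(X,Y)=0$, then $\phi(X,Y)$ is a zero of $h$, and Proposition~\ref{prop:merge}(i) gives (i). For (ii), take the zero of $h$ in $M_{\ell+3}(\B)$ given by Proposition~\ref{prop:merge}(ii). Then apply Lemma~\ref{lem:two} to it, over the algebra $M_{\ell+3}(\B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (b) implies (a).

Assume (a). The constant term of $f$ is a rational element of $S$, and $S=\bigcup_nS_n$ in the notation of Lemma~\ref{lem:elimination}. If every $S_n$ is finite, that lemma gives a computable sequence of nonzero $P_n$ with $S_n=V(P_n)$. Otherwise some $S_n$ equals $\Bbbk\setminus V(P)$, and then $\Bbbk\setminus S\subseteq V(P)$. Every $S_m$ contains either all or none of the roots of each irreducible factor of $P$ over $\Q$, so the same is true of $S$. Thus $\Bbbk\setminus S$ is the root set of a divisor of $P$. In both cases (c) holds.

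Assume (c), and choose $\lambda_0\in S\cap\Q$. The set $S-\lambda_0$ also satisfies (c): replace $T$ by $T+\lambda_0$ and clear denominators. Since $\Sc(f+\lambda_0)=\Sc(f)+\lambda_0$, we may assume $0\in S$.

There is a finite system with coefficients in $\Z[t]$ that has a matrix solution at $t=\lambda$ exactly when $\lambda\in S$. If $S=\Bbbk\setminus V(P)$, take the single polynomial $P(t)w-1$. In the other case, use Proposition~\ref{prop:re}. Proposition~\ref{prop:merge} now gives one polynomial $h$, with coefficients in $\Q[t]$, such that $h^\lambda$ has a matrix zero exactly when $\lambda\in S$. Proposition~\ref{prop:value} gives a nonconstant $f_0$ with rational coefficients and
\[
 \Sc(f_0)=\{0\}\cup S=S.
\]
By Lemma~\ref{lem:two}, the polynomial $f=f_0(\phi)\in\Q\langle x,y\rangle$ is nonconstant and has the same scalar values. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
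Let $K=\{k_1,k_2,\ldots\}\subset\Z$ be a computably enumerated set that is not decidable. Theorem~\ref{thm:main}, with $P_i=T-k_i$, gives a nonconstant $f\in\Q\langle x,y\rangle$ with $\Sc(f)=K$. This proves (i). If the least size of a zero had a computable bound, then Lemma~\ref{lem:elimination}, applied to all sizes up to that bound, would decide $K$. This proves (ii). Finally, a recursively enumerable set with recursively enumerable complement is decidable, which proves (iii).
\end{proof}

\end{document}
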